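# Localization of singularities and nonexistence of closed fronts for the quasi-geostrophic equation

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper asks what a singularity of an inviscid incompressible flow can look like. We work mainly with the quasi-geostrophic equation. Constantin, Majda and Tabak [6] proposed it as a model for 3D Euler, and asked whether it produces sharp fronts between hot and cold fluid in finite time.

Córdoba [8] excluded the closing of a simple hyperbolic saddle, and Córdoba and Fefferman [10] excluded fronts that collapse at a comparable rate along their length. Both results prescribe the geometry of the level sets during the collapse. We make no assumption on the collapse, and look only at what remains at the final time.

Our main theorem says that every bounded weak solution which is smooth in a ball at one instant is smooth in a smaller ball for a definite time before and after that instant. The solution may be arbitrarily irregular outside the ball. This holds although the velocity is nonlocal and may be unbounded, and no energy inequality is assumed. There are four consequences.

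1. The blow-up set of a smooth solution is exactly the set where its weak limit at the blow-up time fails to be regular.
2. A wedge, filament or spiral cannot collapse and leave a smooth temperature behind, whatever its shape or rate of collapse.
3. A sharp front separating hot from cold fluid along a closed curve cannot form in finite time, if the limit is regular on both sides.
4. In any bounded weak solution, the region where the temperature is not constant advances at most $Ct\log(1/t)$ in a short time $t$.

The same method gives a local regularity theorem for bounded solutions of the Euler equations that satisfy the local energy inequality.

We do not decide whether smooth quasi-geostrophic solutions blow up. We also do not exclude a jump along an arc with endpoints.

## 2. The quasi-geostrophic equation and its weak solutions

The equation is

$$\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=-\nabla^\perp\Lambda^{-1}\theta,\qquad \Lambda=(-\Delta)^{1/2}. \tag{1}$$

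It is posed on $\mathbb R^2$ or on the torus $\mathbb R^2/(2\pi\mathbb Z)^2$. On the torus $\theta$ has mean zero, and we regard it as a periodic function on $\mathbb R^2$ when convenient.

A *classical solution* on $[0,T_*)$ is a solution in $C([0,T_*);H^3)$. It conserves the $L^2$ and $L^\infty$ norms. By [6], it continues beyond $T_*<\infty$ unless

$$\int_0^{T_*}\|\nabla\theta\|_{L^\infty}\,dt=\infty. \tag{2}$$

*Definition* 1. A *bounded weak solution* on an interval $I$ is a weakly continuous map $t\mapsto\theta(t)\in L^2$ with

$$m:=\sup_{t\in I}\big(\|\theta(t)\|_{L^2}+\|\theta(t)\|_{L^\infty}\big)<\infty,$$

such that for all $t',t\in I$ and $g\in C_c^\infty(\mathbb R^2)$,

$$\int\theta(t)g\,dx-\int\theta(t')g\,dx=\int_{t'}^t\!\int\theta\,u\cdot\nabla g\,dx\,d\tau .$$

Such solutions exist for all time for every datum in $L^2\cap L^\infty$ [19], [24]. Their velocity lies in $BMO$ but need not be bounded; it is logarithmically infinite on a sharp front.

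If $\theta$ is a classical solution on $[0,T_*)$ with $T_*<\infty$, the last identity shows that $\theta(t)$ has a weak limit $\theta_*$ as $t\to T_*$. We call $\theta_*$ the *final profile*. Setting $\theta(T_*)=\theta_*$ gives a bounded weak solution on $[0,T_*]$.

Equation (1) is invariant under

$$\theta\mapsto\mu\,\theta(x_0+\lambda x,\;t_0+\lambda\mu t),\qquad \lambda>0,\ \mu\ne0. \tag{3}$$

Negative values of $\mu$ reverse time.

Fix a smooth radial function $0\le\varphi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $P_N$ be the multiplier with symbol $\varphi(\xi/N)$, and let $Q_N=1-P_N$. The $L^2$ bound controls $P_1u$, and the $L^\infty$ bound controls each higher dyadic block of $u$. Hence

$$\|P_Nu\|_{L^\infty}\le Cm\log(e+N). \tag{4}$$

## 3. Earlier work

The simulations in [6] showed a saddle of $\theta$ closing rapidly and producing a strong front. Later computations [7], [22] favored double exponential growth over blow-up.

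The theorems of [8] and [10] compare values of the stream function across the thin region. They require, respectively, that the level sets be hyperbolas in a $C^2$ moving frame, or graphs whose separation is comparable along an interval. Other exclusions assume control of the curvature or direction of the level sets; see [13], [15] and, for less singular velocity laws, [17].

Blow-up has recently been announced for 3D Euler [23], [27] and for forced generalizations of (1) [9]. For (1) itself it is listed as open in [3].

The closest analogues of our main theorem concern the Navier–Stokes equations. Jia and Šverák [18] proved local regularity near a time slice, and Escauriaza, Seregin and Šverák [14] showed how the final profile constrains a singularity. Both arguments rely on viscosity.

For hyperbolic systems, relative energy gives weak–strong uniqueness in a cone [11], [26]. For incompressible flow the corresponding statement is global in space [1], since distant changes alter the velocity at once. Local blow-up criteria for Euler, such as [2], assume bounds on a whole time interval. We know of no earlier result that derives local regularity of a weak solution of (1) from a single time slice.

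We borrow four ideas:

- the commutator form of the nonlinearity, from Resnick [24];
- conservation of the $\dot H^{-1/2}$ energy for $L^3$ solutions, from Isett and Vicol [16];
- estimates of energy flux across frequencies, from [4], [5];
- a weight adapted to a shrinking domain, from the abstract Cauchy–Kovalevskaya theorem [20], [21].

## 4. Local regularity and the final profile

We write $B_r=B(0,r)$.

THEOREM 1. *For each $\sigma>2$ there are $c,C>0$ with the following property. Let $\theta$ be a bounded weak solution on $I$, let $t_0\in I$, and suppose that $\theta(t_0)\in H^\sigma(B(x_0,\rho))$. Set*

$$V=m\log(e+1/\rho)+\|\theta(x_0+\rho\,\cdot\,,t_0)\|_{H^\sigma(B_1)} .$$

*Then, for $t\in I$ with $|t-t_0|\le c\rho/V$, $\theta$ is a $C^1$ solution in $B(x_0,\rho/16)$, and there*

$$|u|+\rho|\nabla u|+\rho|\nabla\theta|\le CV.$$

*For these times $\theta(t)$ is also uniformly bounded in $H^{\sigma'}(B(x_0,\rho/16))$, for every $\sigma'<\sigma$.*

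COROLLARY 1. *If a bounded weak solution is constant on $B(x_0,\rho)$ at time $t_0$, then it equals the same constant on $B(x_0,\rho/32)$ whenever*

$$|t-t_0|\le \frac{c\rho}{m\log(e+1/\rho)} .$$

*Remark* 1. The support of $\nabla\theta$ therefore advances at most $C|t-t_0|\log(1/|t-t_0|)$ in short times, with $C$ depending on $m$. Compactly supported data in the plane stay compactly supported. Going backward in time, no bounded weak solution can become constant on a disc unless it was already constant near the center of that disc.

*Definition* 2. Let $\theta$ be a classical solution on $[0,T_*)$, with $T_*<\infty$. A point is *regular* if $\theta(t)$ stays bounded in $H^\sigma(B)$ as $t\to T_*$, for some $\sigma>2$ and some ball $B$ around the point. The other points form the *blow-up set* $\Sigma$.

THEOREM 2. *A point is regular if and only if $\theta_*$ belongs to $H^\sigma$ near that point for some $\sigma>2$. Near a regular point, $u$, $\nabla u$ and $\nabla\theta$ stay bounded up to $T_*$. The set $\Sigma$ is compact, and it is empty if and only if $\theta$ continues beyond $T_*$.*

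COROLLARY 2. *Let $U$ be a bounded open set and let $g\in H^\sigma(U)$, with $\sigma>2$. Suppose there are measurable sets $E(t)$, with area tending to zero, such that $\sup_{U\setminus E(t)}|\theta(t)-g|\to0$ as $t\to T_*$. Then there is no blow-up in $U$.*

*Remark* 2. As an example, suppose that on a disc $U$

$$\theta=f\big(\gamma(t)y_1^2-y_2^2/\gamma(t)\big).$$

Here $y=F(x,t)$ are uniformly bi-Lipschitz coordinates whose origin stays in a compact subset of $U$. The function $f$ is bounded, is nonconstant in every neighborhood of $0$, and has a limit at $-\infty$. This is a saddle with opening comparable to $\gamma$.

If $\gamma\to0$ as $t\to T_*$, then $\theta_*$ is constant on $U$, which contradicts Corollary 1. No curvature bound and no time regularity of $F$ are needed. On the other hand, [8] allows an irregular final profile, so neither result contains the other.

THEOREM 3. *Let $\Omega$ be a bounded connected open set such that $\partial\Omega\cap\Sigma=\emptyset$ and $\Omega\cap\Sigma$ has zero area. Let*

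$$\operatorname*{ess\,inf}_\Omega\theta_*<b<\operatorname*{ess\,sup}_\Omega\theta_* .$$

*Then there is $\kappa>0$ such that, for all small $h>0$,*

$$\big|\{x\in\Omega:\ |\theta_*(x)-b|\le h\}\big|\ge\kappa h .$$

COROLLARY 3. *Let $\Gamma$ be a simple closed Lipschitz curve, possibly winding around the torus. Suppose that, in a neighborhood of $\Gamma$, $\theta_*$ is locally in $H^\sigma$ off $\Gamma$ for some $\sigma>2$. Then there is no number $b$ such that $\theta_*-b$ has opposite signs on the two sides of $\Gamma$ and*

$$\frac{|\theta_*(x)-b|}{\operatorname{dist}(x,\Gamma)}\to\infty\quad\text{uniformly as }\operatorname{dist}(x,\Gamma)\to0 .$$

*In particular, $\theta_*$ cannot be at least $b_+$ on one side of $\Gamma$ and at most $b_-<b_+$ on the other.*

*Remark* 3. Corollary 3 also excludes continuous fronts of infinite slope, such as $\theta_*=\pm\operatorname{dist}(x,\Gamma)^{p}$ with $0<p<1$. It assumes nothing about the shape of the level sets, their rate of approach, or the size of the velocity before $T_*$.

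## 5. The energy under a cutoff

In this section and the next we assume the normalization

$$\|\theta(t)\|_{L^\infty}\le1,\qquad\|P_1u(t)\|_{L^\infty}\le1,\qquad 0\le t\le1. \tag{5}$$

If the solution is defined on a shorter interval $[0,t_1]$, all times are restricted to that interval. Constants $C$ may depend on $\sigma$ and on differentiation or decay indices. They never depend on the solution, the frequency or the radii.

We use three standard facts about the symbol classes $S^k=S^k_{1,0}$; see [25].

- An operator with symbol in $S^k$ maps $B^s_{q,q}$ to $B^{s-k}_{q,q}$ for $q=2,3$. Here $B^s_{2,2}=H^s$.
- The commutator of a multiplier in $S^k$ with a smooth function $h$ has symbol in $S^{k-1}$. Each of its seminorms is controlled by finitely many derivatives of $\nabla h$.
- Away from the origin, the kernel of a multiplier in $S^k$ is smooth and decays rapidly with all its derivatives.

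For dyadic $N\ge1$, put $\|g\|_N=\|(N^2-\Delta)^{-1/4}g\|_{L^2}$. We measure the energy at frequencies above $N$ in $B_r$ by

$$a_N(r,t)=\sup\Big\{\int h\,Q_N\theta(t)\,dx:\ h\in C_c^\infty(B_r),\ \|(N^2-\Delta)^{1/4}h\|_{L^2}\le1\Big\}.$$

This quantity increases with $r$. It is at most $\|g\|_N$ for any $g$ that agrees with $Q_N\theta$ on $B_r$. Multiplication by $\eta$ is bounded in the norm $\|(N^2-\Delta)^{1/4}\cdot\|_{L^2}$, by interpolation between $L^2$ and $H^1$. Duality then gives

$$\|\eta\,Q_N\theta\|_N\le C\big(\|\eta\|_{L^\infty}+N^{-1}\|\nabla\eta\|_{L^\infty}\big)\,a_N(r,t),\qquad\eta\in C_c^\infty(B_r). \tag{6}$$

LEMMA 1. *For dyadic $K\ge1$, $r\le7$, $q\in\{2,\infty\}$ and $j,\ell\ge0$,*

$$\|\nabla^j(P_{2K}-P_K)(\theta,u)\|_{L^q(B_r)}\le CK^{j+\frac32-\frac2q}\,a_K(r+K^{-1/2},t)+CK^{-\ell}.$$

*Proof.* We have $P_{2K}-P_K=P_{2K}Q_K$. So each function on the left is obtained from $Q_K\theta$ by a multiplier $K^jk(\xi/K)$ with $k\in C_c^\infty$.

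Choose $\eta\in C_c^\infty(B_{r+K^{-1/2}})$ equal to $1$ on $B_{r+K^{-1/2}/2}$, with $|\nabla\eta|\le CK^{1/2}$. The contribution of $\eta Q_K\theta$ is bounded by Bernstein's inequality and (6). The contribution of $(1-\eta)Q_K\theta$ is $O(K^{-\ell})$, by (5) and the decay of the kernel. $\square$

The next lemma will bound the flux of energy by $\|\theta\|_{L^\infty}$ times the energy, although $u$ is unbounded.

LEMMA 2. *Let $\mathcal R$ be a real skew-adjoint multiplier with symbol in $S^0$, and let $H\in L^2\cap L^\infty$. Then*

$$\Big|\int h\,H\,\mathcal RH\Big|\le C\|h\|_{B^{2/3}_{3,3}}\|H\|^2_{B^{-1/3}_{3,3}},\qquad
\|H\|^3_{B^{-1/3}_{3,3}}\le C\|H\|_{L^\infty}\|H\|^2_{H^{-1/2}}. \tag{7}$$

*Also, for some fixed integer $k_0$,*

$$\Big|\int h\,H\,\mathcal RH\Big|\le C\|h\|_{W^{k_0,\infty}}\|H\|^2_{H^{-1/2}}. \tag{8}$$

*Proof.* The integral equals $\frac12\langle H,[h,\mathcal R]H\rangle$, and the commutator has order $-1$. This gives (8).

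Let $h_i$ and $H_j$, for $i,j\ge0$, be the inhomogeneous dyadic blocks defined by the $P_{2^j}$. Put

$$b_i=2^{2i/3}\|h_i\|_{L^3},\qquad e_j=2^{-j/3}\|H_j\|_{L^3}.$$

The second inequality in (7) follows from $\|H_j\|_{L^3}^3\le\|H_j\|_{L^\infty}\|H_j\|_{L^2}^2$.

For the first, expand the integral into the terms $\int h_iH_j\mathcal RH_k$. Those with $j,k\le i+3$ contribute at most

$$C\sum_ib_i\Big(\sum_{j\le i+3}2^{(j-i)/3}e_j\Big)^2 .$$

In the other terms $n=\max(j,k)\ge i+4$. They vanish unless $|j-k|\le2$, and the sum over $i$ replaces $h_i$ by $h^n=P_{2^{n-4}}h$. By skew-adjointness, the terms $(j,k)$ and $(k,j)$ combine into $\langle H_j,[h^n,\mathcal R]H_k\rangle$, with a factor $\frac12$ if $j=k$.

In this expression we may truncate $\mathcal R$ to frequencies comparable to $2^n$. The truncated kernel has first absolute moment $O(2^{-n})$. So the pair is bounded by

$$C2^{-n}\|\nabla h^n\|_{L^3}\|H_j\|_{L^3}\|H_k\|_{L^3}\le Ce_je_k\sum_{i\le n}2^{(i-n)/3}b_i .$$

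Young's and Hölder's inequalities for sequences bound both sums by $C\|b\|_{\ell^3}\|e\|_{\ell^3}^2$. $\square$

We now estimate the energy above frequency $N$ by the energy above frequency $N/16$ in a slightly larger ball. Below, $j_0$ is a sufficiently large fixed integer.

LEMMA 3. *Let $N\ge16$ be dyadic, $r>0$, $\delta\ge\frac12N^{-1/2}$, $r+\delta\le7$ and $G\ge1$. Put $L=P_{N/16}\theta$ and $v=P_{N/16}u$. Suppose that, for $0\le\tau\le t$,*

$$|v|\le G,\qquad|\nabla^jL|+|\nabla^jv|\le\frac{GN^{j-1}}\delta\quad(1\le j\le j_0)\quad\text{on }B_{r+\delta}, \tag{9}$$

*and*

$$a_{N/16}(r+\delta,\tau)\le\frac{GN^{-5/2}}\delta. \tag{10}$$

*Then, for every $\ell$,*

$$a_N(r,t)^2\le Ca_{N/16}(r+\delta,0)^2+\frac{CG}\delta\int_0^ta_{N/16}(r+\delta,\tau)^2\,d\tau+CN^{-\ell}. \tag{11}$$

*Proof.* Choose two cutoffs:

- $\chi$ equals $1$ on $B_{r+\delta/8}$ and is supported in $B_{r+\delta/4}$;
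- $\tilde\chi$ equals $1$ on $B_{r+\delta/2}$ and is compactly supported in $B_{r+\delta}$.

Dilate space and time by $N$, so that the frequency $N$ becomes $1$. Set

$$\varepsilon=\frac1{N\delta}\le2N^{-1/2},\qquad a=N^{3/2}a_{N/16}(r+\delta,\tau).$$

In the new variables the $j$th derivatives of the cutoffs are $O(\varepsilon^j)$. On $\operatorname{supp}\tilde\chi$, the derivatives in (9) are at most $G\varepsilon$. Condition (10) becomes $a\le G\varepsilon$.

Call a quantity *negligible* if it is $O(N^{-\ell})$ for every $\ell$. The supports have radius $O(N)$, the time interval has length at most $N$, and $|v|\le C\log N$ everywhere by (5). None of these factors affects negligibility. There are two sources of negligible terms.

(a) A multiplier in $S^k$, applied to a bounded function, gives a negligible result at distance at least $1/(8\varepsilon)$ from the support of that function.

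(b) If $f$ is bounded and has spectrum in $|\xi|\le1/4$, then $Q_1(\chi f)$ is negligible in every $H^k$. Indeed, $Q_{1/4}\chi$ is negligible in every $H^k$, and $Q_1$ annihilates $(P_{1/4}\chi)f$.

*Step 1: the localized energy.* Let $M=Q_1^2\Lambda^{-1}$, whose symbol is in $S^{-1}$, and define

$$S=\chi M\chi,\qquad\mathcal E=\langle\theta,S\theta\rangle=\|\Lambda^{-1/2}Q_1(\chi\theta)\|_{L^2}^2 .$$

We have $\chi\theta\in L^\infty_tL^2$ and $\partial_t(\chi\theta)\in L^\infty_tH^{-1}$, and $M$ maps $L^2$ to $H^1$. Insert $P_K$ in the quadratic form, differentiate, and let $K\to\infty$. This shows that $\mathcal E$ is absolutely continuous, with

$$\mathcal E'=2\int\theta\,u\cdot\nabla(S\theta)\,dx. \tag{12}$$

Put $H=\tilde\chi\,Q_{1/16}\theta$. Then $\theta=L+H$ on $\operatorname{supp}\chi$, and by (5) and (6),

$$\|H\|_{L^\infty}\le C,\qquad\|H\|_{H^{-1/2}}\le Ca .$$

By (b), $SL$ is negligible, so $\mathcal E\le Ca^2$ up to a negligible term. By (a), $Q_1\theta-Q_1(\chi\theta)$ is negligible on the dilate of $B_r$. Hence $N^{3/2}a_N(r,\cdot)\le\mathcal E^{1/2}$, again up to a negligible term.

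It therefore suffices to show that $|\mathcal E'|\le CG\varepsilon a^2$, up to a negligible term.

*Step 2: splitting the flux.* Let $J$ be a multiplier whose symbol is real, even, belongs to $S^{-1}$, and equals $|\xi|^{-1}$ for $|\xi|\ge1/16$. Put

$$\Psi=JH,\qquad w=-\nabla^\perp\Psi,\qquad g=SH .$$

Since $u-v=-\nabla^\perp JQ_{1/16}\theta$, fact (a) shows that $u-v-w$ is negligible on $\operatorname{supp}\chi$. Up to negligible terms, $\frac12\mathcal E'$ is thus the sum of

$$I_1=\int Lv\cdot\nabla g,\quad I_2=\int Hv\cdot\nabla g,\quad I_3=\int Lw\cdot\nabla g,\quad I_4=\int Hw\cdot\nabla g .$$

We also split $g=g_0+g_1+g_2$, where

$$g_0=\chi^2\Psi,\qquad g_1=\chi^2(M-J)H,\qquad g_2=\chi[M,\chi]H .$$

The symbol of $M-J$ is smooth and compactly supported. The operator $[M,\chi]$ has order $-2$ and seminorms $O(\varepsilon)$. Therefore, for every $k$,

$$\|g_1\|_{H^k}\le Ca,\qquad\|g_2\|_{H^{3/2}}\le C\varepsilon a,\qquad\|g_2\|_{B^{5/3}_{3,3}}\le C\varepsilon\|H\|_{B^{-1/3}_{3,3}}. \tag{13}$$

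*Case $I_1$.* We have $I_1=-\langle S(v\cdot\nabla L),H\rangle$. The spectrum of $v\cdot\nabla L$ lies in $|\xi|\le1/4$, so $I_1$ is negligible by (b).

*Case $I_2$.* Let $X=\tilde\chi v\cdot\nabla$. Since $\tilde\chi v$ is divergence free near $\operatorname{supp}\chi$,

$$2I_2=\langle H,[X,S]H\rangle,\qquad[X,S]=(X\chi)M\chi+\chi[X,M]\chi+\chi M(X\chi).$$

By (9), the function $X\chi$ and the matrix $\nabla(\tilde\chi v)$ are $O(G\varepsilon)$, together with the required number of derivatives. So $[X,S]$ maps $H^{-1/2}$ to $H^{1/2}$ with norm $O(G\varepsilon)$. Thus $|I_2|\le CG\varepsilon a^2$.

*Case $I_3$.* Since $w$ is divergence free, $I_3=-\int g\,w\cdot\nabla L$. By (9) and (13), the contribution of $g_1+g_2$ is at most

$$\|w\|_{H^{-1/2}}\,\|(g_1+g_2)\tilde\chi\nabla L\|_{H^{1/2}}\le CG\varepsilon a^2 .$$

The contribution of $g_0$ is

$$\int\chi^2\Psi\,\nabla^\perp\Psi\cdot\nabla L=-\frac12\int\Psi^2\,\nabla^\perp(\chi^2)\cdot\nabla L .$$

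This is $O(G\varepsilon^2a^2)$, because $\|\Psi\|_{L^2}\le Ca$.

*Case $I_4$.* Since $w\cdot\nabla\Psi=0$,

$$I_4=\int H\,w\cdot h+\int H\,w\cdot\nabla g_1,\qquad h=\Psi\nabla(\chi^2)+\nabla g_2 .$$

By (13) and the mapping properties of $J$, we have $\|h\|_{B^{2/3}_{3,3}}\le C\varepsilon\|H\|_{B^{-1/3}_{3,3}}$. Apply Lemma 2 to the components of $-\nabla^\perp J$. By (7), the first integral is at most

$$C\varepsilon\|H\|^3_{B^{-1/3}_{3,3}}\le C\varepsilon a^2 .$$

By (8), (13) and Sobolev embedding, the second is at most $Ca^3\le CG\varepsilon a^2$.

Integrating (12) and returning to the original variables gives (11). $\square$

## 6. Proof of the local regularity theorem

By (3) and (4), with $\lambda=\rho/8$ and $|\mu|$ a small multiple of $1/V$, we may assume (5) and

$$\|\theta(0)\|_{H^\sigma(B_8)}\le1 .$$

We must bound the solution in $B_{1/2}$ for a short positive time depending only on $\sigma$.

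Put $s=\sigma+\frac12>\frac52$. Multiply $\theta(0)$ by a fixed cutoff that equals $1$ on $B_{15/2}$ and is supported in $B_8$. The product is in $H^\sigma(\mathbb R^2)$, and the remainder changes $Q_K\theta(0)$ on $B_7$ by $O(K^{-\ell})$. Hence

$$a_K(7,0)\le CK^{-s}. \tag{14}$$

The proof is an induction from low to high frequencies, inside a cone that shrinks at a large speed $W\ge1$. Higher frequencies are controlled in slightly smaller cones. Define

$$d_K(r,t)=2+4K^{-1/2}-r-Wt .$$

We claim that there are constants $A,W\ge1$, depending only on $\sigma$, such that for every dyadic $K\ge1$,

$$a_K(r,t)\le\frac{AK^{-s}}{d_K(r,t)}\qquad\text{if }r>0,\quad0\le t\le\frac1W,\quad d_K(r,t)\ge K^{-1/2}. \tag{15}$$

In this range $r<6$ and $d_K<6$. For $K\le8$, (5) gives $a_K\le C$, so (15) holds if $A$ is large.

Let $N\ge16$ and assume (15) for all $K<N$. Fix $(r,t)$ in the range of (15) for $N$, and put

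$$d=d_N(r,t),\qquad\delta=d/2 .$$

For $K\le N/16$ we have $4N^{-1/2}\le K^{-1/2}$. Thus, for $0\le\tau\le t$,

$$d_K(r+\delta+K^{-1/2},\tau)\ge\delta+W(t-\tau)+2K^{-1/2}.$$

In particular $r+\delta<6$, and the induction hypothesis gives

$$a_K(r+\delta+K^{-1/2},\tau)\le\frac{AK^{-s}}{\delta+W(t-\tau)+K^{-1/2}}. \tag{16}$$

We check the hypotheses of Lemma 3. Write

$$P_{N/16}=P_1+\sum_{1\le K\le N/32}(P_{2K}-P_K),$$

and use (5), Lemma 1 and (16). On $B_{r+\delta}$ we obtain

$$|v|\le C+CA\sum_KK^{2-s}\le CA$$

and, for $1\le j\le j_0$,

$$|\nabla^jL|+|\nabla^jv|\le C+\frac{CAN^{j-1}}\delta\sum_KK^{\frac52-s}\le\frac{CAN^{j-1}}\delta .$$

Taking $K=N/16$ in (16) also gives $a_{N/16}(r+\delta,\tau)\le CAN^{-5/2}/\delta$.

So Lemma 3 applies with $G=CA$. By (14) and (16),

$$a_N(r,t)^2\le CN^{-2s}+\frac{CA^3N^{-2s}}\delta\int_0^t\frac{d\tau}{(\delta+W(t-\tau))^2}\le C_1\Big(1+\frac{A^3}W\Big)\frac{N^{-2s}}{d^2}.$$

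Here $C_1\ge1$ is independent of $A$, $W$ and $N$. Choose $A$ large enough for the initial step, with $A^2\ge2C_1$, and then set $W=2C_1A$. The right side is at most $A^2N^{-2s}d^{-2}$. This proves (15).

For $t\le1/W$ we have $d_K(\frac12+K^{-1/2},t)\ge\frac12+3K^{-1/2}$. Lemma 1 and (15) now give

$$\|\nabla^j(P_{2K}-P_K)(\theta,u)\|_{L^q(B_{1/2})}\le CK^{j+1-\frac2q-\sigma},\qquad q=2,\infty .$$

Interpolate in $j$ and sum over $K$. The case $q=2$ bounds $\theta$ in $H^{\sigma'}(B_{1/2})$ for every $\sigma'<\sigma$. The case $q=\infty$ bounds $\theta$ and $u$ in $C^{1,\beta}(B_{1/2})$ for $0<\beta<\min(1,\sigma-2)$.

These bounds and weak continuity in time imply continuity with values in $C^1$. The equation then shows that $\partial_t\theta$ is continuous. Undoing (3) proves Theorem 1. $\square$

## 7. The blow-up set and fronts

*Proof of Corollary* 1. Apply Theorem 1 with $\sigma=3$. Here $V$ is comparable to $m\log(e+1/\rho)$. In the resulting cylinder, $\theta$ is a $C^1$ solution transported by a Lipschitz field of size at most $CV$. After decreasing $c$, every trajectory through $B(x_0,\rho/32)$ can be followed to time $t_0$ inside $B(x_0,\rho/16)$. The value of $\theta$ is constant along it. $\square$

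*Proof of Theorem* 2. At a regular point, the $H^\sigma$ bound passes to the weak limit. Conversely, suppose $\theta_*\in H^\sigma$ near a point. Theorem 1, applied on $[0,T_*]$ with $t_0=T_*$, shows that the point is regular. It also bounds $u$, $\nabla u$ and $\nabla\theta$ there.

The set $\Sigma$ is closed by definition, so it is compact on the torus. In the plane, fix $\rho$ so large that

$$\frac{c\rho}{m\log(e+1/\rho)+1}\ge T_* ,$$

where $c$ is the constant for $\sigma=3$. Since $\theta(0)\in H^3$, we have $\|\theta(x_0+\rho\,\cdot\,,0)\|_{H^3(B_1)}\le1$ for all large $|x_0|$. Theorem 1 with $t_0=0$ shows that these points are regular, with a uniform bound on $\nabla\theta$. So $\Sigma$ is compact.

If $\Sigma$ is empty, a finite covering of the remaining compact set bounds $\nabla\theta$ everywhere on $[0,T_*)$. By (2), the solution continues. The converse is immediate. $\square$

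*Proof of Corollary* 2. Since $\theta$ is bounded, the hypothesis implies that $\theta_*=g$ on $U$. Apply Theorem 2. $\square$

*Proof of Theorem* 3. The set $\Omega\cap\Sigma$ is compact. Off $\Sigma$, Theorem 2 shows that $\theta(t)\to\theta_*$ locally uniformly. In particular, the convergence holds almost everywhere in $\Omega$.

Choose $x_-,x_+\in\Omega\setminus\Sigma$ with $\theta_*(x_-)<b<\theta_*(x_+)$, and join them by a smooth simple arc in $\Omega$. Choose $\eta_*\in C_c^\infty(\Omega)$, with $0\le\eta_*\le1$, equal to $1$ near the arc and near $\Omega\cap\Sigma$.

The support of $\nabla\eta_*$ is a compact subset of $\Omega\setminus\Sigma$. Let $\zeta\in C_c^\infty(\Omega\setminus\Sigma)$ equal $1$ near this support. By Theorem 2, $\zeta u$ is bounded and Lipschitz in space up to $T_*$. Solve

$$\partial_t\eta+\zeta u\cdot\nabla\eta=0,\qquad\eta(T_*)=\eta_* .$$

If $t_1<T_*$ is close enough to $T_*$, then for $t_1\le t\le T_*$:

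- $\eta(t)$ is supported in $\Omega$;
- $\eta(t)=1$ on a fixed neighborhood of the arc;
- $\nabla\eta(t)$ is supported where $\zeta=1$.

By the last property, $\eta$ is transported by $u$ itself. Hence $\int\eta f(\theta)\,dx$ is constant on $[t_1,T_*)$ for every $f\in C^1$. By dominated convergence,

$$\int\eta(t_1)f(\theta(t_1))\,dx=\int\eta_*f(\theta_*)\,dx. \tag{17}$$

We may also assume that $\theta(x_-,t_1)<b<\theta(x_+,t_1)$. A thin tube around the arc is then foliated by parallel arcs on which $\theta(t_1)$ passes from below $b-h_0$ to above $b+h_0$, for some $h_0>0$.

For $h<h_0$, each of these arcs meets $\{|\theta(t_1)-b|\le h/2\}$ in a set of length at least $h/\|\nabla\theta(t_1)\|_{L^\infty}$. So this set has area at least $\kappa h$ inside the tube.

Finally, take $0\le f\le1$ equal to $1$ on $[b-h/2,b+h/2]$ and supported in $[b-h,b+h]$. Then (17) gives the theorem. $\square$

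*Proof of Corollary* 3. Suppose such a number $b$ exists. Let $\Omega=\{\operatorname{dist}(x,\Gamma)<r\}$, with $r$ small. By Theorem 2, $\Sigma\cap\overline\Omega\subset\Gamma$, so Theorem 3 applies.

On $\overline\Omega\setminus\Gamma$ the function $\theta_*-b$ is continuous and nonzero. Given $R>0$, the assumed growth therefore implies that, for small $h$,

$$\{x\in\Omega:|\theta_*-b|\le h\}\subset\{\operatorname{dist}(x,\Gamma)\le h/R\}.$$

The set on the right has area at most $Ch/R$. For large $R$ this contradicts Theorem 3. $\square$

## 8. The Euler equations

Consider the incompressible Euler equations in $\mathbb R^n$, $n\ge2$:

$$\partial_tu+\operatorname{div}(u\otimes u)+\nabla p=0,\qquad\operatorname{div}u=0,\qquad p=(-\Delta)^{-1}\partial_i\partial_j(u_iu_j).$$

Bounded weak solutions of these equations can start from rest [12], so an energy condition is needed. We use the local energy inequality

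$$\int\zeta\,\frac{|u(t)|^2}2\,dx\le\int\zeta\,\frac{|u(0)|^2}2\,dx+\int_0^t\!\int\Big(\frac{|u|^2}2+p\Big)u\cdot\nabla\zeta\,dx\,d\tau. \tag{18}$$

THEOREM 4. *Let $\sigma>\frac n2+1$. Let $u$ be a weak solution on $[0,T]$ that is bounded in $L^2\cap L^\infty$ and weakly continuous in time. Suppose that $u(0)\in H^\sigma(B(x_0,\rho))$, and that (18) holds for all $t$ and all nonnegative $\zeta\in C_c^\infty(B(x_0,\rho))$. Set*

$$V=\sup_t\|u(t)\|_{L^\infty}+\|u(x_0+\rho\,\cdot\,,0)\|_{H^\sigma(B_1)} .$$

*Then, for $0\le t\le\min(T,c\rho/V)$, we have $|\nabla u|\le CV/\rho$ in $B(x_0,\rho/16)$. Moreover, $u(t)$ is uniformly bounded there in $H^{\sigma'}$ for every $\sigma'<\sigma$. The constants $c,C$ depend only on $n$ and $\sigma$.*

COROLLARY 4. *Let $u$ be a smooth finite-energy solution on $[0,T_*)$ with uniformly bounded velocity. Suppose that, near $x_0$, $u(t)$ converges strongly in $L^2$ as $t\to T_*$ to a function in $H^\sigma$, with $\sigma>\frac n2+1$. Then the vorticity stays bounded near $x_0$ up to $T_*$.*

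*Proof of Theorem* 4. Normalize so that $\|u\|_{L^\infty}\le1$, the ball is $B_8$, and $\|u(0)\|_{H^\sigma(B_8)}\le1$. This time put

$$a_N(r,t)=\|Q_Nu(t)\|_{L^2(B_r)} .$$

Lemma 1 holds for $u$, with the same proof and the exponent $j+\frac n2-\frac nq$. We show that Lemma 3 holds with $L=v=P_{N/16}u$, and with $N^{-n/2-1}$ in place of $N^{-5/2}$ in (10).

Use the same cutoffs and the same dilation, and set $a=N^{n/2}a_{N/16}(r+\delta,\tau)\le G\varepsilon$. Define

$$U=P_1u,\qquad w=Q_1u,\qquad\mathcal T=P_1(u\otimes u)-U\otimes U .$$

The field $U$ is smooth in space and Lipschitz in time, and it satisfies

$$\partial_tU+U\cdot\nabla U+\nabla P_1p=-\operatorname{div}\mathcal T .$$

Take $\zeta=\chi^2$ in (18), test the equation for $u$ with $\chi^2U$, and expand $|u-U|^2$. This bounds the increase of $\frac12\int\chi^2|w|^2$ from time $0$ by the time integral of

$$\int\Big(\frac{|w|^2}2u+(Q_1p)\,w\Big)\cdot\nabla(\chi^2)-\int\chi^2\,w\cdot(w\cdot\nabla U)+\int\chi^2\,w\cdot\operatorname{div}\mathcal T. \tag{19}$$

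Put $H=\tilde\chi Q_{1/16}u$ and $\tilde L=\tilde\chi L$. Then

$$\|H\|_{L^2}\le a,\qquad\|H\|_{L^\infty}+\|\tilde L\|_{L^\infty}\le C,\qquad\|\nabla\tilde L\|_{L^\infty}\le CG\varepsilon .$$

Note that $P_1L=L$ and $P_1(L\otimes L)=L\otimes L$. By fact (a), the following identities hold on $\operatorname{supp}\chi$, up to errors that are negligible together with their derivatives:

$$w=Q_1H,\qquad U=\tilde L+P_1H,$$

$$Q_1p=Q_1(-\Delta)^{-1}\partial_i\partial_j\big(2\tilde L_iH_j+H_iH_j\big),$$

$$\mathcal T_{ij}=[P_1,\tilde L_i]H_j+[P_1,\tilde L_j]H_i+P_1(H_iH_j)-(P_1H_i)(P_1H_j).$$

The multiplier acting in the pressure formula is bounded on $L^2$. The commutators map $L^2$ to $H^1$ with norm at most $C\|\nabla\tilde L\|_{L^\infty}$. The last two terms of $\mathcal T$ are $O(a^2)$ in $H^1$, by Bernstein's inequality. So on $\operatorname{supp}\chi$, up to negligible terms,

$$\|w\|_{L^2}+\|Q_1p\|_{L^2}\le Ca,\qquad\|\nabla U\|_{L^\infty}\le C(G\varepsilon+a),\qquad\|\operatorname{div}\mathcal T\|_{L^2}\le C(G\varepsilon+a)a .$$

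Hence (19) is at most $CG\varepsilon a^2$, up to a negligible term. This proves (11).

The induction of Section 6 now applies with $s=\sigma$. The bound on $v$ is immediate from $\|u\|_{L^\infty}\le1$. The series that bounds the derivatives of $v$ is $\sum_KK^{n/2+1-\sigma}$, which converges. Summing the dyadic blocks as before proves the theorem. $\square$

*Proof of Corollary* 4. The field $-u(x,T_*-t)$ is a weak solution, with the weak limit as its value at $t=0$. It satisfies the local energy equality between positive times. Strong convergence extends this equality to $t=0$ for test functions supported near $x_0$. Apply Theorem 4. $\square$

Thus, at a blow-up point of a 3D Euler flow with bounded velocity, either the final velocity is not locally in $H^\sigma$ for any $\sigma>5/2$, or kinetic energy is lost in the weak limit in every neighborhood of that point.
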